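\documentclass[11pt]{amsart}
\usepackage{amssymb,mathrsfs,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newcommand{\F}{\mathscr{F}}
\newcommand{\Ch}{{\rm Ch}}
\newcommand{\Opp}{{\rm Opp}}
\newcommand{\proj}{{\rm proj}}
\newcommand{\Vpol}{\overline V_X^{\rm pol}}
\newcommand{\Vgp}{\overline V_X^{\rm gp}}
\begin{document}

\title[Group-theoretic compactification of Euclidean buildings]
{Group-theoretic compactification of Euclidean buildings: arbitrary groups and a converse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\footnotesize
{\bf Abstract:}
Let $G$ be a closed group of type-preserving automorphisms of a thick, locally finite Euclidean building $X$. We prove two theorems on Chabauty limits of vertex stabilizers, with no assumption of transitivity or cocompactness. The convergence theorem of Guivarc'h and R\'emy holds for every $G$, with limit groups described geometrically. For the identification theorem we find the exact range of validity, provided that $X$ has no tree factor and $G$ is unbounded on each factor: the group-theoretic compactification is the polyhedral one if, and only if, $G$ is strongly transitive. In higher rank, this identification therefore characterizes Bruhat-Tits buildings.
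}

\section*{Introduction}

Let $G$ be a closed group of automorphisms of a locally finite Euclidean building $X$. The stabilizers of the vertices form a subset of the compact Chabauty space $\mathscr S(G)$ of closed subgroups of $G$. Its closure $\Vgp$ is the group-theoretic compactification. Guivarc'h and R\'emy studied it when $G$ is a simply connected semisimple group over a local field \cite{GR}. Their convergence theorem computes the limits of stabilizers along suitable sequences in a Weyl chamber. Their identification theorem says that $\Vgp$ is the closure $\Vpol$ of the vertices in Landvogt's polyhedral compactification \cite{Landvogt}.

Caprace and L\'ecureux extended both results to strongly transitive groups on locally finite buildings of any type \cite{CL}; this is the most general earlier statement known to us. For ${\rm SL}_n({\bf Q}_p)$ there is also a geometric proof in \cite{CLV}. By contrast, the polyhedral, Furstenberg and Martin compactifications can be constructed and compared without any group action \cite{RT}. So one may ask how much transitivity the group-theoretic construction really requires. For the convergence theorem it requires none (see Theorem \ref{th-conv} for the precise statement).

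{\bf Convergence theorem.} {\it Let $G$ be any closed group of type-preserving automorphisms of a thick, locally finite Euclidean building. Let $\{x_n\}$ be an unbounded sequence of vertices in a closed Weyl chamber, whose distance to each sector panel has a limit in $[0,+\infty]$. Then the stabilizers $G_{x_n}$ converge to the group $D$ of elements fixing all but finitely many $x_n$. If the Weyl chamber varies with $n$ and converges, every cluster value is contained in the corresponding group $D$, and convergence to $D$ persists for a dense $G_\delta$ set of directions at infinity.}

The sequences in the last sentence are called fundamental. They all converge in $\Vpol$, so an identification theorem requires convergence of stabilizers in every direction. Our main result says that in higher rank this forces strong transitivity (Theorem \ref{th-main}).

{\bf Identification theorem.} {\it Assume moreover that each irreducible factor of $X$ has dimension at least $2$, and that $G$ has unbounded orbits in each factor. The following are equivalent.
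\begin{enumerate}
\item[(i)] The map $x\mapsto G_x$ extends to a homeomorphism $\Vpol\simeq\Vgp$.
\item[(ii)] The stabilizers converge along every fundamental sequence, and no open subgroup of $G$ acts trivially on a factor.
\item[(iii)] The group $G$ is strongly transitive.
\end{enumerate}
If they hold, each factor of $X$ is a Bruhat-Tits building.}

For irreducible $X$, the only assumption on $G$ is that it is not compact. The implication (iii)$\Rightarrow$(i) is the theorem of \cite{GR} and \cite{CL}, and the last sentence follows from (iii) by a theorem of Caprace and Monod \cite{CM}. The new part is (i)$\Rightarrow$(ii)$\Rightarrow$(iii). The criteria for strong transitivity or for the Bruhat-Tits property in \cite{CC}, \cite{CM}, \cite{KS} and \cite{Radu} start from a transitivity property or from a Gelfand pair. Here not even a hyperbolic element is given. Compact groups and trees are not classified in this paper; for both, (ii) does not imply (iii).

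The proof goes as follows. We first find a hyperbolic element. Continuity of stabilizers, applied repeatedly along its axis, shows that near the attracting simplex the orbits of a small open subgroup lie in orbits of a group fixing the repelling simplex. Projecting these orbits to a panel at infinity gives transitivity on all chambers of the panel but one. A folding argument then shows that the last chamber can be moved too.

{\bf Notation.} Throughout, we are given:
\begin{enumerate}
\item[--] a thick, locally finite Euclidean building $X$, with its complete apartment system, its CAT$(0)$ metric $d$ and its irreducible factors $X_i$;
\item[--] a closed group $G$ of type-preserving automorphisms of $X$.
\end{enumerate}
Stabilizers are denoted by subscripts, and $B(x,r)$ is a closed ball. To fix a subset of $X$ means to fix it pointwise.

{\bf Structure of the paper.} Section \ref{s-buildings} contains the geometric lemmas, which involve no group. Section \ref{s-conv} proves the convergence theorem. Section \ref{s-ident} proves the identification theorem. Section \ref{s-hyp} discusses its hypotheses.

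\section{Euclidean buildings. Wall trees. Unbounded sequences}
\label{s-buildings}

We recall standard facts, for which we refer to \cite{AB}, \cite{KL} and \cite{Weiss}. We then prove two lemmas on panels at infinity, and introduce the sequences to be studied.

\subsection{Charts and cones}

\subsubsection{}
\label{sss-charts}
The model apartment is a Euclidean space $E$ with a reduced root system $\Phi$. Its walls are the hyperplanes $\{\alpha=m\}$, for $\alpha\in\Phi$ and $m\in{\bf Z}$. We denote by $\{\alpha_s\}_{s\in S}$ the simple roots, by $\omega_s$ the fundamental coweights, by $W$ the finite Weyl group and by $w_0$ its longest element. The closed fundamental Weyl chamber is $Q$. For $I\subsetneq S$ we set $Q^I=\{v\in Q:\alpha_s(v)=0\text{ for }s\in I\}$.

A {\it chart} is a type-preserving isometry $f$ of $E$ onto an apartment. We write $f_n\to f$ if, on each bounded set, $f_n=f$ for large $n$. The group $G$ acts properly on the space of charts, and is {\it strongly transitive} if this action is transitive. Fixed-point sets of elements of $G$ are convex subcomplexes. We use two facts repeatedly.
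\begin{enumerate}
\item[(B1)] A convex subcomplex meets an apartment in an intersection of half-apartments. The set where two charts agree is likewise an intersection of half-spaces bounded by walls. If such a set contains $v$ and $v+z$, with $z\in Q$, then it contains $(v+Q)\cap(v+z-Q)$.
\item[(B2)] Given a chart $f$, a half-space bounded by a wall, and an alcove with a panel in the image of this wall, some chart agrees with $f$ on the half-space and has the alcove in its image.
\end{enumerate}

\subsubsection{}
Let $\F^I$ be the set of simplices at infinity of the form $\partial_\infty f(Q^I)$. Thus $\F=\F^\varnothing$ is the set of chambers at infinity; its Weyl distance is denoted by $\delta$. The {\it $s$-vertex} of a chamber is the one given by $\omega_s$, and its {\it $s$-panel} is the complementary face. We write $\Ch(\tau)$ for the set of chambers containing a simplex $\tau$, and $\Opp(\tau)$ for the set of simplices opposite $\tau$.

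The rays from $x\in X$ to $\tau\in\F^I$ form a cone $Q(x,\tau)$. It is parametrized by $Q^I$, and we denote its points by $x+_\tau v$. For $\tau,\tau'\in\F^I$, fact (B1) gives the following.
\begin{enumerate}
\item[(B3)] The set $\{v\in Q^I:x+_\tau v=x+_{\tau'}v\}$ is closed and convex. If it contains $z$, it contains $Q\cap(z-Q)$.
\end{enumerate}
We say that $\tau$ and $\tau'$ are {\it $R$-close from $x$} if this set contains all $v\in Q^I$ with $|v|\le R$. These equivalence relations define a compact topology on $\F^I$, independent of $x$. The Tits distance and the gallery distance are lower semicontinuous. In particular opposition is an open relation, and having the same $s$-panel is a closed one.
\begin{enumerate}
\item[(B4)] For a panel $\pi$ at infinity, $\Ch(\pi)$ has no isolated point. If $C_n\to C$, and $C'\ne C$ is $s$-adjacent to $C$, then $C'$ is a limit of chambers $C'_n\neq C_n$ which are $s$-adjacent to $C_n$.
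\end{enumerate}
The first assertion follows from thickness and (B2). For the second, choose a chart $f$ sending $Q$ and $sQ$ to Weyl chambers of directions $C$ and $C'$. Extend the cones $Q(y_n,C_n)$ to apartments, where the special vertex $y_n$ goes slowly to infinity in a regular direction of $f(-Q)$. This gives charts $f_n\to f$ with $\partial_\infty f_n(Q)=C_n$, and we take $C'_n=\partial_\infty f_n(sQ)$.

\subsubsection{}
For a chamber $e\in\F$, set $\Sigma_s(e)=\{C\in\F:\delta(e,C)=sw_0\}$. The projection to the $s$-panel of $e$ is constant on this set. Other projections behave quite differently.

\begin{lemma}
\label{lem-sweep}
Let $\pi$ be an $s$-panel at infinity, and let $e$ be a chamber whose $s$-vertex belongs to no chamber of $\Ch(\pi)$. For any non-empty open subset $\mathscr U$ of $\Sigma_s(e)$, the set $\proj_\pi(\mathscr U)$ has non-empty interior in $\Ch(\pi)$.
\end{lemma}

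{\it Proof.} Fix a reduced word $s_1\cdots s_N$ for $sw_0$. Call {\it admissible} the non-stammering galleries $e=C_0,C_1,\dots,C_N$ of this type which end in $\mathscr U$. Let $\rho_i$ be the panel between $C_{i-1}$ and $C_i$. By (B4), if we move $C_i$ slightly in $\Ch(\rho_i)$, we can adjust the later chambers so that the gallery remains admissible.

Recall that either $\proj_\pi$ is constant on $\Ch(\rho_i)$, or $\rho_i$ is {\it parallel} to $\pi$, in which case $\proj_\pi:\Ch(\rho_i)\to\Ch(\pi)$ is bijective. This bijection is a homeomorphism, since its graph is the closed set of pairs at minimal gallery distance.

Suppose that no admissible gallery has a panel parallel to $\pi$. Then $\proj_\pi$ takes the constant value $e_0=\proj_\pi(e)$ on $\mathscr U$, so no chamber of $\mathscr U$ is opposite $e_0$. Moving $C_1,\dots,C_N$ in turn, we find an admissible gallery with $C_i\ne\proj_{\rho_i}(e_0)$ for all $i\geq1$. Then $u_i=\delta(e_0,C_i)$ is the longer of $u_{i-1}$ and $u_{i-1}s_i$. The $s$-vertices of $e_0$ and $e$ differ, so $u_0\ge s$ in the Bruhat order. By the lifting property, $u_i\ge ss_1\cdots s_i$ for all $i$. Hence $u_N=w_0$, a contradiction.

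Now let $i$ be the largest index such that $\rho_i$ is parallel to $\pi$ for some admissible gallery. In that gallery, let $C_i$ vary in a small open subset $\mathscr O$ of $\Ch(\rho_i)$, and adjust the later chambers. By maximality of $i$, we have $\proj_\pi(C_N)=\proj_\pi(C_i)$. So $\proj_\pi(\mathscr U)$ contains the open set $\proj_\pi(\mathscr O)$. \qed

\subsection{Wall trees}

\subsubsection{}
The union of the flats parallel to a wall $H$ is a product $H\times T_H$, where $T_H$ is a thick tree. Its vertices correspond to walls, and its lines to apartments. To a panel $\pi$ at infinity is attached a tree $T_\pi$ with set of ends $\Ch(\pi)$. There is a map $p_\pi:X\to T_\pi$, equivariant under the stabilizer of $\pi$, which sends $Q(x,C)$ onto the ray $[p_\pi(x),C)$ for $C\in\Ch(\pi)$. If $\pi\subset\partial_\infty H$, then $p_\pi$ identifies $T_H$ with $T_\pi$. If also $\pi\subset\partial_\infty H'$, then $H\times\{t\}$ meets $H'\times\{t\}$ for every $t\in T_\pi$.

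\begin{lemma}
\label{lem-prism}
There is $\kappa\ge1$, depending only on $\Phi$, with the following property. Let $H=H\times\{t\}$ be a wall, and let $t'\in T_H$ satisfy $d(t,t')\le k$. If a convex subcomplex $Z$ meets $H\times\{t'\}$ and contains the disc of radius $\kappa k$ around $(y,t)$ in $H$, then $(y,t')\in Z$.
\end{lemma}

{\it Proof.} Apply (B1) in an apartment containing $H\times[t,t']$. Consider one of the half-apartments cutting out $Z$. If its wall is parallel to $H$, it contains $H\times\{t'\}$. Otherwise its wall makes one of finitely many non-zero angles with $H$. It contains the disc, so it contains $(y,t')$ if $\kappa$ is large enough. \qed

\subsubsection{}
The next lemma fails for trees. Its proof is a quantitative form of the classical folding argument which shows that the mirror image of a thick wall in a thick wall is thick (see \cite[4.9]{KL}).

\begin{lemma}
\label{lem-tube}
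Assume that $X$ has no tree factor. For each $k$ there is $r$ with the following property. Let $x\in X$, let $C\in\F$ and let $\pi$ be a panel of $C$. If a convex subcomplex $Z$ contains $B(x,r)$ and $Q(x,C)$, then $p_\pi(Z)$ contains every vertex of $T_\pi$ within distance $k$ of a vertex of $[p_\pi(x),C)$.
\end{lemma}

{\it Proof.} Here {\it bounded} means bounded in terms of $\Phi$, and $r$ is large in terms of $\Phi$ and $k$. Call a wall $H=H\times\{t\}$ {\it full} if $Z$ meets $H\times\{t'\}$ for every vertex $t'$ with $d(t,t')\le k$.

{\it Walls with a common half.} Suppose that the walls $H$ and $H'$ share a half-wall, and that $Z$ contains a disc of radius $\kappa k$ in it, with centre $(y,t)$. We claim that $H'$ is full if $H$ is. Identify $T_H$ and $T_{H'}$ through a panel $\pi_0$ at infinity of the half-wall. Let $t'$ be a vertex with $d(t,t')\le k$. Both $Z$ and the strip $H'\times[t,t']$ contain the disc and meet $H\times\{t'\}$. By Lemma \ref{lem-prism}, both contain the point $(y,t')$ of $H\times T_H$. This point is sent to $t'$ by $p_{\pi_0}$, so it lies in $Z\cap(H'\times\{t'\})$.

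{\it Folding.} Let $A$ be an apartment containing $Q(x,C)$. By convexity, $Z$ contains the $r$-neighbourhood of $Q(x,C)$ in $A$. Let $M$ be a wall of $A$ at bounded distance from $x$. Let $H$ be a wall of $A$, not parallel to $M$, such that some point $y\in H\cap M$ is at bounded distance from $Q(x,C)$. We claim that if $H$ is full, so is its mirror image $H^*$ in $M$.

Let $A_1,A_2$ be the halves of $A$ bounded by $M$, and let $A_3$ be a third half-apartment, meeting $A$ exactly in $M$. The set $Z$ contains $A\cap B(y,r/2)$. Since it contains $B(x,r)$, it meets every flat of $A_3$ parallel to $M$ at distance at most $r/2$. By Lemma \ref{lem-prism}, it contains $A_3\cap B(y,r/4\kappa)$. Extend $H\cap A_1$ to a wall $H'$ of $A_1\cup A_3$, and extend $H'\cap A_3$ to a wall $H''$ of $A_2\cup A_3$. Then $H''\cap A_2=H^*\cap A_2$. So consecutive terms of the sequence $H,H',H'',H^*$ share a half-wall through $y$. For large $r$, the first claim applies to each pair, and $H^*$ is full.

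{\it Conclusion.} Let $s$ be the type of $\pi$. As $X$ has no tree factor, $s$ has a neighbour $s'$ in the Dynkin diagram. Let $H_1,H_2,\dots$ be the successive walls of $A$ of direction $\alpha_s$ met by the ray $x+_C{\bf R}_+\omega_s$. They correspond to the vertices of $[p_\pi(x),C)$. The first three are full, because $Z\supset B(x,r)$. Choose two consecutive walls of direction $\alpha_{s'}$ at bounded distance from $x$; the ray stays at bounded distance from them. The product of the two reflections, in a suitable order, is a translation sending $H_n$ to $H_{n+m}$, where $m=|\alpha_s(\alpha_{s'}^\vee)|\in\{1,2,3\}$. Folding twice, we see that $H_{n+m}$ is full if $H_n$ is. Hence every $H_n$ is full. \qed

\subsection{Unbounded sequences}

\subsubsection{}
\label{sss-fund}
The following definition adapts that of \cite[1.3]{GR}, with converging charts in place of converging group elements.

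{\bf Definition.} {\it Let $I\subsetneq S$. Let $\{v_n\}$ be vertices of $E$ such that $\alpha_s(v_n)$ is constant for $s\in I$ and tends to $+\infty$ for $s\notin I$. Let $f_n\to f$ be charts. The sequence $x_n=f_n(v_n)$ is called {\rm fundamental}, with {\rm direction} $\partial_\infty f(Q^I)$. It is called {\rm canonical} if $f_n=f$ for all $n$. Its {\rm limit group} $D$ consists of the elements of $G$ fixing $f(v+Q^I)$ for some $v\in v_1+Q^I$.}

\begin{lemma}
\label{lem-cone}
Let $v\in E$, $I\subsetneq S$ and $m\ge0$. There are $v'\in v+Q^I$ and a bounded set $B\subset E$ with the following property. Let $f$ be a chart, and let $y\in X$ be joined by a gallery of length at most $m$ to an alcove of $f(E)$ containing $f(v)$. Then some chart $f'$ agrees with $f$ on $v'+Q^I$ and satisfies $y\in f'(B)$.
\end{lemma}

{\it Proof.} Let $B$ be the union of the closed alcoves within gallery distance $m$ of an alcove containing $v$. Each root has constant sign on $Q^I$. So we can choose $v'$ such that $v'+Q^I$ lies on one closed side of each wall meeting $B$. Now follow the gallery. At each step, apply (B2) to a half-space containing $v'+Q^I$. \qed

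\subsubsection{}
\label{sss-pol}
We use the combinatorial description of $\Vpol$, as in \cite{CL} and \cite{RT}: a sequence of vertices converges if, and only if, its projection to each facet of $X$ is eventually constant.

Fundamental sequences converge in $\Vpol$. Indeed, given a facet, apply Lemma \ref{lem-cone} to $v=v_1$, to $f_n$ and to a point of the facet. Fix $z$ deep in $v'+Q^I$. For large $n$, the points $v_n$ and $z$ have the same position with respect to every wall meeting $B$. So $x_n$ has the same projection as $f_n(z)=f(z)$.

Canonical sequences whose directions are distinct chambers have distinct limits, since these chambers are separated by a wall in a common apartment.

\section{Convergence of stabilizers}
\label{s-conv}

In this section $X$ and $G$ are arbitrary. We prove the convergence theorem, and we express convergence along fundamental sequences as a continuity property at infinity.

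\subsection{Statement}

Recall that $H_n\to H$ in $\mathscr S(G)$ if every element of $H$ is a limit of elements $h_n\in H_n$, and every cluster value of any sequence $h_n\in H_n$ lies in $H$.

{\bf Definition.} {\it A simplex $\tau\in\F^I$ is a {\rm point of continuity} if, for each vertex $x$ of $X$ and each sequence $\tau_n\to\tau$, every element of $G_{x,\tau}$ is a limit of elements of $G_{x,\tau_n}$.}

\begin{theorem}
\label{th-conv}
Let $G$ be any closed group of type-preserving automorphisms of $X$.
\begin{enumerate}
\item[(i)] Along a fundamental sequence, every cluster value of $\{G_{x_n}\}$ is contained in the limit group $D$.
\item[(ii)] Along a canonical sequence, $G_{x_n}$ converges to $D$, which is the group of elements fixing all but finitely many $x_n$.
\item[(iii)] The stabilizers converge along all fundamental sequences of direction $\tau$ if, and only if, $\tau$ is a point of continuity. The limit is then $D$.
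\item[(iv)] The points of continuity form a dense $G_\delta$ subset of each $\F^I$.
\end{enumerate}
\end{theorem}

In the algebraic case, $D$ is the semidirect product of a compact subgroup of a Levi factor by a unipotent radical, as computed in \cite[Theorem 3]{GR}.

\subsection{Proof of the convergence theorem}

We keep the notation of \ref{sss-fund}.

(i). After extracting, let $g_n\to g$ with $g_nx_n=x_n$. Set $v=v_1$ and $y=gf(v)$, so that $y=g_nf_n(v)$ for large $n$. Lemma \ref{lem-cone} gives a point $v'$ independent of $n$, charts $f'_n$ agreeing with $f_n$ on $v'+Q^I$, and a bounded sequence $u_n$ with $f'_n(u_n)=y$. For large $n$, both $g_nf_n$ and $f'_n$ send $v_n$ to $x_n$. Hence $v_n-u_n$ is in the $W$-orbit of $z_n=v_n-v\in Q^I$.

These two vectors differ by a bounded amount. So for large $n$, the positive roots not spanned by $I$ are positive on $v_n-u_n$. Therefore an element of the subgroup $W_I$ generated by $I$ sends $v_n-u_n$ into $Q$, hence to $z_n$. Since $W_I$ fixes $z_n$, we get $u_n=v$.

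By (B1), the charts $g_nf_n$ and $f'_n$ agree on $(v+Q)\cap(v_n-Q)$. Any given $z\in v'+Q^I$ lies in this set for large $n$, and then $gf(z)=g_nf_n(z)=f'_n(z)=f(z)$. Thus $g\in D$.

(ii). An element of $D$ fixes all but finitely many $x_n$. Together with (i), this proves both assertions.

(iii). Assume that $\tau$ is a point of continuity. Let $g\in D$, and choose $m$ such that $g$ fixes $x=f(v_m)$. Set $\tau_n=\partial_\infty f_n(Q^I)$. Then $g$ is a limit of elements $g_n\in G_{x,\tau_n}$. For large $n$ we have $x_n\in Q(x,\tau_n)$, so $g_n$ fixes $x_n$. With (i), this gives $G_{x_n}\to D$.

Conversely, assume convergence along all fundamental sequences of direction $\tau$. The limit is always $D$, as one sees by replacing every other $f_n$ by $f$. Let $x$ be a vertex, let $\tau_n\to\tau$ and let $g\in G_{x,\tau}$. It suffices to approximate $g$ along a subsequence. After extracting, there are a vertex $v\in E$ and charts $f_n\to f$ with $f_n(v)=x$ and $\partial_\infty f_n(Q^I)=\tau_n$. Choose $\mu$ in the coroot lattice and in the relative interior of $Q^I$. For fixed $n$, the compact groups $G_{x,f_n(v+m\mu)}$ decrease to $G_{x,\tau_n}$ as $m\to\infty$. Choose $m_n\ge n$ so that each element of $G_{x,f_n(v+m_n\mu)}$ agrees on $B(x,n)$ with an element of $G_{x,\tau_n}$. The sequence $x_n=f_n(v+m_n\mu)$ is fundamental, and its limit group contains $g$. So $g$ is a limit of elements of $G_{x_n}$, which eventually fix $x$. Hence $g$ is a limit of elements of $G_{x,\tau_n}$.

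(iv). This is the usual Baire argument for stabilizer maps. Let $x$ be a vertex, and let $V$ be the fixator of $B(x,m)$, with $m\in{\bf N}$. The map $\tau\mapsto G_{x,\tau}V$ takes finitely many values. By compactness, $G_{x,\tau'}V\subset G_{x,\tau}V$ for $\tau'$ near $\tau$. So the points near which this map is constant form a dense open set. The intersection of these countably many sets is the set of points of continuity. \qed

\section{Identification with the polyhedral compactification}
\label{s-ident}

We now prove the main result. After a first reduction, we construct a hyperbolic element and study the orbits near its two fixed simplices.

\subsection{Statement and first reduction}

\subsubsection{}
The identification theorem reads as follows.

\begin{theorem}
\label{th-main}
Assume that each factor $X_i$ has dimension at least $2$, and that $G$ has unbounded orbits in each $X_i$. The following are equivalent.
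\begin{enumerate}
\item[(i)] The map $x\mapsto G_x$ extends to a homeomorphism $\Vpol\simeq\Vgp$.
\item[(ii)] The stabilizers converge along every fundamental sequence, and no open subgroup of $G$ acts trivially on a factor $X_i$.
\item[(iii)] The group $G$ is strongly transitive.
\end{enumerate}
If they hold, each $X_i$ is a Bruhat-Tits building.
\end{theorem}

We quote two results. For a strongly transitive group, a sequence of facets converges in the combinatorial compactification if, and only if, its stabilizers converge, and the two compactifications are equivariantly homeomorphic \cite[Theorem II and \S4]{CL}. Restricting to vertices gives (iii)$\Rightarrow$(i). A thick, irreducible, locally finite Euclidean building of dimension at least $2$ is Bruhat-Tits if its automorphism group is cocompact and transitive on the chambers at infinity \cite[Corollary E]{CM}. This gives the last assertion.

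By \ref{sss-pol} and Theorem \ref{th-conv}, each of (i) and (ii) implies that {\it every simplex at infinity is a point of continuity}. We assume this for the rest of the section, along with the hypotheses of Theorem \ref{th-main}.

\subsubsection{}
\label{sss-mid}
Let $\pi$ be an $s$-panel at infinity. In $E$ we have
\[
\omega_s+s(\omega_s)=\sum_{t\ne s}|\alpha_t(\alpha_s^\vee)|\,\omega_t\ne0 .
\]
So the $s$-vertices of two distinct chambers of $\Ch(\pi)$ are never opposite. Their midpoint $m_\pi$ for the Tits metric depends only on $\pi$. Its support is the face of $\pi$ whose vertices have the types adjacent to $s$ in the Dynkin diagram.

\begin{lemma}
\label{lem-open}
Let $y$ be a vertex of $\partial_\infty X_i$ with open stabilizer in $G$. Then $G_{x,y}$ acts trivially on $X_i$, for every vertex $x$ of $X$.
\end{lemma}

{\it Proof.} Let $g\in G_{x,y}$. Let $C\in\F$ be a chamber containing $y$, say as its $s$-vertex, and let $\pi$ be its $s$-panel. By (B4), there are chambers $C_n\neq C$ in $\Ch(\pi)$ converging to $C$. Their $s$-vertices $y_n$ converge to $y$. So $g$ is a limit of elements $g_n$ fixing $y_n$. Since $G_y$ is open, $g_n$ also fixes $y$ for large $n$, and then it fixes $m_\pi$. Hence $g$ fixes $m_\pi$.

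Thus the open group $G_{x,y}$ fixes the vertices of $C$ whose types are adjacent to $s$. These vertices have open stabilizers, so we can repeat the argument with them. The Dynkin diagram of $X_i$ is connected, and adjacent chambers of $\partial_\infty X_i$ share a vertex. It follows that $G_{x,y}$ acts trivially on $\partial_\infty X_i$. As it fixes a point of $X_i$, it acts trivially on $X_i$. \qed

{\it Proof of {\rm(i)}$\Rightarrow${\rm(ii)}.} Suppose that an open subgroup acts trivially on $X_i$. Then Lemma \ref{lem-open} applies to all vertices of $\partial_\infty X_i$. So any element fixing a Weyl chamber acts trivially on $X_i$. The limit group attached to $C\in\F$ is therefore independent of the component of $C$ in $\partial_\infty X_i$. By \ref{sss-pol}, this contradicts injectivity in (i). \qed

From now on we assume (ii). By Lemma \ref{lem-open}:
\begin{enumerate}
\item[$(*)$] no open subgroup of $G$ fixes a point of $\partial_\infty X$.
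\end{enumerate}

\subsection{Hyperbolic elements}

\subsubsection{}
The existence of hyperbolic elements is known in various general settings; see for instance \cite{NOP} and \cite{Sch}. We include a proof for ours. The positivity of the drift used in it is Guivarc'h's argument \cite{Gui}.

\begin{lemma}
\label{lem-hyp}
For each $i$, some element of $G$ acts on $X_i$ as a hyperbolic isometry.
\end{lemma}

{\it Proof.} We work in $X_i$. Each automorphism is elliptic or hyperbolic, and the hyperbolic ones form an open set. So it suffices to find one in the closure $G_i$ of the image of $G$.

If $G_i$ were amenable, it would fix a point at infinity or preserve a flat \cite{AdBa}. Such a flat would be unbounded, and fixed by an open subgroup. Both cases contradict $(*)$. Hence $G_i$ has a compactly generated, non-amenable open subgroup $H$.

Let $\{\gamma_n\}$ be a symmetric random walk on $H$, whose law has a compactly supported density, positive on a generating neighbourhood of $1$. Fix a vertex $o$. The representation $\ell^2(Ho)$ is contained in $L^2(H)$. By non-amenability, there is $\rho<1$ such that ${\bf P}(\gamma_no=y)\le\rho^n$ for all $y$ and $n$. Since $\dim X_i\geq2$, the number of alcoves on a panel depends only on its type, so balls grow at most exponentially. Therefore the drift $\lim d(o,\gamma_no)/n$, which exists by Kingman's theorem, is positive. Take two independent copies $u,v$ of $\gamma_n$; both $uv$ and $vu$ have the law of $\gamma_{2n}$. For any $\varepsilon\in(0,1)$, we thus find $u,v\in H$ and $L>0$ with
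\[
d(o,uo),\ d(o,vo)\le(1+\varepsilon)L,\qquad d(o,uvo),\ d(o,vuo)\ge2L .
\]

Suppose that $g=uv$ is elliptic, and let $p$ be its fixed point nearest to $o$. The directions of $[p,o]$ and $[p,go]$ are orthogonal to the facet of $p$, so they lie in its link. Their supports have no common vertex: such a vertex would be fixed by $g$ and would make an acute angle with $[p,o]$. Hence the angle at $p$ is bounded below in terms of $\Phi$. It follows that $d_0=d(p,o)$ and $d_1=d(p,uo)$ are at most $cL$, with $c$ independent of $\varepsilon$.

Let $m$ be the midpoint of $[o,go]$. The CAT$(0)$ inequality gives $d(uo,m)\le\sqrt{3\varepsilon}\,L$ and $d(p,m)^2\le d_0^2-L^2$. Hence
\[
d_1\le d_0-\frac{L}{2c}+\sqrt{3\varepsilon}\,L .
\]
The same argument for the points $uo$, $go$, $guo$ gives this inequality with $d_0$ and $d_1$ exchanged. For small $\varepsilon$ the two are contradictory. \qed

\subsubsection{}
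\label{sss-axis}
Let $a\in G$ be hyperbolic. We do not assume that its axis is regular. Choose a point $o$ on an axis, and set $o_j=a^{-j}o$. Let $\tau^+\in\F^I$ and $\tau^-$ be the supports of the attracting and repelling endpoints. Then $ao=o+_{\tau^+}\lambda$, with $\lambda$ in the relative interior of $Q^I$. Likewise $a^{-1}o=o+_{\tau^-}\lambda^*$, with $\lambda^*=-w_0\lambda$. Set
\[
\Omega=\{\tau\in\F^I:o+_\tau\lambda=ao\}.
\]
This is an open subset of $\Opp(\tau^-)$. By (B3), the sets $a^n\Omega$, $n\geq0$, form a decreasing basis of neighbourhoods of $\tau^+$.

For every $\tau\in\Opp(\tau^-)$ we have $a^n\tau\to\tau^+$. Indeed, consider the angle at $o_j$ between the repelling endpoint and its antipode in $\tau$. It tends to $\pi$ \cite[II.9.8]{BH} and takes finitely many values. So it is eventually equal to $\pi$, and then $a^{j+1}\tau\in\Omega$.

Let $N_0$ be the compact group of elements of $G$ fixing $Q(o,C)$ for all $C\in\Ch(\tau^-)$. The groups $a^{-n}N_0a^n$ increase with $n$. Their union $N$ is normalized by $a$.

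\subsubsection{}
We first make continuity uniform at one point. The element $a$ then makes it uniform along the axis.

\begin{lemma}
\label{lem-unif}
For each $r$ there is $R$ with the following property. Let $j\in{\bf Z}$, let $k\in G_{o_j}$, and let $\sigma$ be a simplex at infinity. If $\sigma$ and $k\sigma$ are $R$-close from $o_j$, then some element of $G$ fixing $B(o_j,r)$ sends $\sigma$ to $k\sigma$.
\end{lemma}

{\it Proof.} After conjugating by $a^j$ we may assume $j=0$. Take counterexamples $(k_n,\sigma_n)$ with $R=n$, such that $k_n\to k$ and $\sigma_n\to\sigma$. Then $k$ fixes $\sigma$, and it fixes a vertex of the facet of $o$. By continuity, $k$ is a limit of elements $h_n$ fixing $\sigma_n$. The elements $k_nh_n^{-1}$ tend to $1$ and send $\sigma_n$ to $k_n\sigma_n$, a contradiction. \qed

Fix $R\ge|\lambda|$ satisfying this lemma for $r=|\lambda|$, and let $V$ be the fixator of $B(o,R)$ in $G$.

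\begin{lemma}
\label{lem-axis}
Let $k\in V$. Let $\sigma\in\F^J$, with $J\subset I$, satisfy $o+_\sigma\lambda=ao$.
\begin{enumerate}
\item[(i)] For each $j\ge0$, some $h_j\in G_{o_j}$ sends $\sigma$ to $k\sigma$.
\item[(ii)] If $J=I$, then $k\sigma\in N_0\sigma$.
\end{enumerate}
\end{lemma}

{\it Proof.} (i). We have $o_j+_\sigma j\lambda=o$, and the same holds for $k\sigma$. So the cones $Q(o_j,\sigma)$ and $Q(o_j,k\sigma)$ agree at $j\lambda+v$, for all $v\in Q^J$ with $|v|\le R$. By (B3), the two simplices are $R$-close from $o_j$. Start with $h_0=k$. Given $h_j$, Lemma \ref{lem-unif} provides an element $h_{j+1}$ sending $\sigma$ to $k\sigma$ and fixing $B(o_j,|\lambda|)$. This ball contains $o_{j+1}$.

(ii). Now the two cones agree on $Q^I\cap(j\lambda-Q^I)$, and these sets exhaust $Q^I$. By Lemma \ref{lem-unif}, we may assume that $h_j$ fixes $B(o_j,r_j)$, with $r_j\to\infty$. Each $h_j$ fixes $o=o_j+_\sigma j\lambda$. So the sequence has a cluster value $h$, and $h\sigma=k\sigma$. Let $C\in\Ch(\tau^-)$ and $v\in Q$. For large $j$, the element $h_j$ fixes $o$ and $o_j+_Cv=o+_C(j\lambda^*+v)$. By (B1), it fixes $o+_Cv$. Hence $h\in N_0$. \qed

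\subsection{Transitivity on panels at infinity}

The key step is the following.

\begin{prop}
\label{prop-panel}
Let $C\in\Ch(\tau^-)$, and let $\pi$ be a panel of $C$ not containing $\tau^-$. Then $G_\pi$ is transitive on $\Ch(\pi)$.
\end{prop}

It results from Lemmas \ref{lem-trans} and \ref{lem-move} below. Let $s$ be the type of $\pi$. The $s$-vertex $y$ of $C$ belongs to $\tau^-$; equivalently, $\alpha_s(\lambda^*)>0$.

\subsubsection{}
Let $\tau\in\Opp(\tau^-)$, and let $y'$ be its vertex opposite $y$. Exactly one chamber of $\Ch(\pi)$ has an $s$-vertex which is not opposite $y'$. We denote it by $\psi_C(\tau)$. It equals $\proj_\pi(C')$ for any chamber $C'\supset\tau$ opposite $C$. The map $\psi_C$ is $N$-equivariant, with image $\Ch(\pi)\setminus\{C\}$. The map $(C,\tau)\mapsto\psi_C(\tau)$ on $\Ch(\tau^-)\times\Opp(\tau^-)$ is $a$-equivariant. It has closed graph, so it is continuous.

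\begin{lemma}
\label{lem-orbit}
The $N_0$-orbit of $e=\psi_C(\tau^+)$ is open in $\Ch(\pi)$.
\end{lemma}

{\it Proof.} Choose $C^+\supset\tau^+$ opposite $C$, so that $C^+\in\Sigma_s(e)$. Let $V'\subset V$ be an open subgroup with $V'C^+\subset\Opp(C)$.

Suppose that the $V'$-orbit of the $s$-vertex of $e$ consists of vertices of chambers of $\Ch(\pi)$. Then either this orbit is a single point, or $V'$ fixes the midpoint $m_\pi$ of \ref{sss-mid}. Both cases contradict $(*)$. So there is $k\in V'$ such that the $s$-vertex of $ke$ belongs to no chamber of $\Ch(\pi)$.

Let $\mathscr U$ be the set of chambers of $\Sigma_s(ke)$ which are opposite $C$ and have a face in $\Omega$. It is open in $\Sigma_s(ke)$, and it contains $kC^+$. Since $k$ preserves $\Omega$, any of its elements is of the form $kC'$, where $C'\in\Sigma_s(e)$ has a face $\tau\in\Omega$. We have $\psi_C(\tau)=e$. By Lemma \ref{lem-axis} (ii),
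\[
\proj_\pi(kC')=\psi_C(k\tau)\in\psi_C(N_0\tau)=N_0e .
\]
By Lemma \ref{lem-sweep}, the orbit $N_0e$ has non-empty interior. Hence it is open. \qed

\begin{lemma}
\label{lem-trans}
The group $N$ is transitive on $\Ch(\pi)\setminus\{C\}$.
\end{lemma}

{\it Proof.} Let $Y$ be the closure of the $\langle a\rangle$-orbit of $C$ in $\Ch(\tau^-)$. The cones from $o$ to the chambers of $\Ch(\tau^-)$ all contain the negative half of the axis. By (B3), two such chambers are $R'$-close from $o$ if, and only if, they are $R'$-close from $o_1$. So $a$ preserves each of these finite partitions of $\Ch(\tau^-)$. Consequently $\{a^nC\}_{n\ge0}$ visits each non-empty open subset of $Y$ infinitely often.

For $j\ge0$, let $Y_j$ be the set of $C'\in Y$ such that $\psi_{C'}(a^j\Omega)\subset N_0\psi_{C'}(\tau^+)$. It is closed, since $N_0$ is compact. Lemma \ref{lem-orbit} applies to every $C'\in Y$, so these sets cover $Y$. By Baire's theorem, some $Y_j$ has non-empty interior in $Y$.

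Let $\tau\in\Opp(\tau^-)$. Choose $n\geq0$ with $a^nC\in Y_j$ and $a^n\tau\in a^j\Omega$. Then $\psi_{a^nC}(a^n\tau)\in N_0\psi_{a^nC}(\tau^+)$. Applying $a^{-n}$, we get $\psi_C(\tau)\in N\psi_C(\tau^+)$. \qed

\subsubsection{}
It remains to move the chamber $C$ itself. For this we use the other half of the axis.

\begin{lemma}
\label{lem-move}
The group $G_\pi$ does not fix $C$.
\end{lemma}

{\it Proof.} Suppose that it does. By (B4), choose $c\in\Ch(\pi)\setminus\{C\}$ so close to $C$ that $o+_c\lambda^*=a^{-1}o$. By Lemma \ref{lem-trans}, the orbit $G_\pi c$ is uncountable. The group $V\cap G_\pi$ has countable index in $G_\pi$, so it contains an element $k$ with $c'=kc\ne c$. Choose a vertex $t$ of $T_\pi$ on $[p_\pi(o),c)$ but not on $[p_\pi(o),c')$.

By Lemma \ref{lem-axis} (i) applied to $a^{-1}$, for each $j\ge0$ some $h_j\in G$ fixes $a^jo$ and sends $c$ to $c'$. The cones $Q(a^jo,c)$ and $Q(a^jo,c')$ agree on $Q^{\{s\}}$ and at $j\lambda^*$. By (B3), they agree on $\{v\in Q:\alpha_s(v)\le j\alpha_s(\lambda^*)\}$. These sets exhaust $Q$. By Lemma \ref{lem-unif}, we may therefore assume that $h_j$ fixes $B(a^jo,r_j)$, with $r_j\to\infty$.

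Since $h_jc=c'$, the element $h_j$ lies in $G_\pi$. It sends the ray $[p_\pi(a^jo),c)$ to $[p_\pi(a^jo),c')$. Both rays pass through $p_\pi(o)$, so $h_jt\ne t$.

On the other hand $h_j$ fixes $C$, hence $Q(a^jo,C)$. The ray $[p_\pi(a^jo),C)$ contains $[p_\pi(o),C)$, so the distance from $t$ to its vertices is bounded independently of $j$. For large $j$, Lemma \ref{lem-tube} shows that $t$ is the image under $p_\pi$ of a fixed point of $h_j$. Thus $h_jt=t$, a contradiction. \qed

\subsection{Strong transitivity}

We can now prove (ii)$\Rightarrow$(iii) in Theorem \ref{th-main}.

\subsubsection{}
\label{sss-opp}
Consider the $G$-invariant set of chambers containing a $G$-translate of $\tau^-$. By Proposition \ref{prop-panel}, it contains every chamber adjacent to one of its elements. So it is all of $\F$, and $G$ is transitive on the simplices of the type of $\tau^-$.

The same argument for $a^{-1}$ shows that $G$ is transitive on $\F^I$. By Baire's theorem, $V\tau^+$ is then open. By Lemma \ref{lem-axis} (ii), the orbit $N\tau^+$ is a neighbourhood of $\tau^+$. It is $a$-invariant, so it equals $\Opp(\tau^-)$ by \ref{sss-axis}.

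After conjugating, we obtain the following. {\it Let $\tau$ have the type of $\tau^-$, and let $\tau_1,\tau_2\in\Opp(\tau)$. Then some $g\in G$ sends $\tau_1$ to $\tau_2$ and fixes, for each $C\in\Ch(\tau)$, a Weyl chamber of direction $C$.}

\subsubsection{}
\label{sss-half}
Let $f$ and $f'$ be charts agreeing on a half-space $\{\alpha\ge m\}$. We show that $f'\in Gf$. By Lemma \ref{lem-hyp}, we may choose $a$ hyperbolic on the factor to which the root $\alpha$ belongs. Then $\alpha(\mu)>0$ for some $\mu\in W\lambda^*$. The direction $\mu$ defines the same simplex $\tau$ at infinity in both charts. The direction $-\mu$ defines simplices $\tau_1$ in $f$ and $\tau_2$ in $f'$. Let $g$ be given by \ref{sss-opp}.

The set where $gf$ and $f'$ agree is closed and convex. The vector chambers containing $\mu$ all lie in $\{\alpha\ge0\}$, so this set contains a translate of each of them. It is also stable under translation by $-{\bf R}_+\mu$, since $g\tau_1=\tau_2$. The union of these vector chambers is a neighbourhood of $\mu$, so the set is all of $E$. Hence $gf=f'$.

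\subsubsection{}
Finally let $f$ and $f'$ be any two charts. By \ref{sss-half}, a modification of $f$ which leaves it unchanged on a half-space does not change its $G$-orbit. By (B2) and thickness, one or two such modifications replace the image of the fundamental alcove by any adjacent alcove. So we may assume that $f$ and $f'$ agree on the fundamental alcove.

If $f\neq f'$, choose an alcove on which they differ, at minimal gallery distance from the fundamental one. One of its walls bounds a half-space containing the whole set where $f$ and $f'$ agree. By (B2), we can modify $f$ outside this half-space so that it agrees with $f'$ on the chosen alcove too. Repeating this, we get a sequence in $Gf$ converging to $f'$. The orbit $Gf$ is closed, since the action is proper. Hence $f'\in Gf$, and Theorem \ref{th-main} is proved. \qed

\section{Discussion of the hypotheses}
\label{s-hyp}

We give examples showing that the restrictions in our two theorems are needed.

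\subsection{Compact groups, disc actions and trees}

\subsubsection{}
Let $K$ be a compact open subgroup of a strongly transitive group. Intersection with $K$ is continuous for the Chabauty topology. So $K$ satisfies condition (ii) of Theorem \ref{th-main}, but not (iii). A group acting freely on the vertices has convergent stabilizers for a trivial reason, which explains the second clause of (ii).

\subsubsection{}
Let $X$ be the $5$-regular tree. Let $G$ be the type-preserving subgroup of the Burger--Mozes group $U(F)$ \cite{BM}, where $F<{\rm Sym}(5)$ is dihedral of order $10$. The group $G$ is non-discrete. It is not strongly transitive, because $F$ is not $2$-transitive.

However, every end $\xi$ is a point of continuity. Let $g$ fix $[x,\xi)$, and choose an edge far along this ray. The automorphism equal to $g$ on the side of $x$, and to the identity on the other side, belongs to $G$. It is close to $g$ and fixes a neighbourhood of $\xi$. So (ii) does not imply (iii) for trees.

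\subsection{An example in the special linear group}

Let $X$ be the building of ${\rm SL}_3({\bf Q}_p)$. Let $G$ be the image in ${\rm Aut}(X)$ of the diagonal torus, and let $T_0$ be its maximal compact subgroup. Let $x_n$ be the class of the lattice $p^{-2n}{\bf Z}_p\oplus{\bf Z}_p\oplus p^{2n}{\bf Z}_p$. This sequence is canonical, and $G_{x_n}=T_0$.

Set $u_n=1+p^n(E_{21}+E_{32})$. Since $u_n\to1$, the sequence $\{u_nx_n\}$ is fundamental, with the same limit group $T_0$. If ${\rm diag}(t_1,t_2,t_3)$ fixes $u_nx_n$, then the $t_i$ are units and $t_1\equiv t_2\equiv t_3$ modulo $p^n$. Hence $G_{u_nx_n}$ converges to the trivial group. Thus the inclusion in Theorem \ref{th-conv} (i) can be strict.

\end{document}
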